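# An elementary proof that $\mathbb Z^2$ is flexibly stable in the operator norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubotzky and Salomon proved that two almost commuting $d\times d$ unitaries are close to compressions of commuting unitaries of size $d+o(d)$. Their proof rests on a deep theorem of Gong–Lin and Eilers–Loring–Pedersen. We give a one-page proof using only the spectral theorem, the polar decomposition, the pigeonhole principle and Weierstrass approximation. The same construction gives a rate with exponent $1/3$, and shows that $\mathbb Z^r$ is flexibly stable for every $r$.

## 1. Introduction

All Hilbert spaces are finite-dimensional, operators carry the operator norm, and $[a,b]=ab-ba$. We reprove the main theorem of [LS].

**Theorem 1** (Lubotzky–Salomon). *Let $u_n,v_n$ be unitaries on $\mathbb C^{d_n}$ with $\|[u_n,v_n]\|\to0$. Then there are integers $k_n\ge d_n$ with $k_n/d_n\to1$, isometries $W_n:\mathbb C^{d_n}\to\mathbb C^{k_n}$, and commuting unitaries $U_n,V_n$ on $\mathbb C^{k_n}$ such that*
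$$\|U_nW_n-W_nu_n\|\to0,\qquad \|V_nW_n-W_nv_n\|\to0 .$$
*In particular, $\|W_n^*U_nW_n-u_n\|\to0$ and $\|W_n^*V_nW_n-v_n\|\to0$.*

This says that $\mathbb Z^2$ is *flexibly stable* in the operator norm. Indeed, let $\varphi_n$ be an asymptotic representation of $\mathbb Z^2$. Apply the theorem to the images of the two generators, and put $\pi_n(a,b)=U_n^aV_n^b$. The elements $g$ with $\|\pi_n(g)W_n-W_n\varphi_n(g)\|\to0$ form a subgroup containing the generators, so they are all of $\mathbb Z^2$.

### Previous work

Voiculescu [V] showed that one cannot take $k_n=d_n$, and Exel and Loring [EL] expressed the obstruction as a winding number. Gong–Lin [GL] and Eilers–Loring–Pedersen [ELP] proved that this is the only obstruction. Their theorem implies Lin's theorem on almost commuting self-adjoint matrices.

The only earlier proof of Theorem 1 that I know is the one in [LS]. It shows that the winding number is $o(d_n)$, cancels it by adding copies of Voiculescu's matrices, and then invokes [GL, ELP] to produce the commuting unitaries.

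Dor-On, Hall and Kachkovskiy [DHK] made that last step quantitative, with the bound $C\delta^{2/15}$, where $\delta$ is the norm of the commutator. They use a quantitative form of Lin's theorem. Another approach to that step is in [H]. Inserting [DHK] into the argument of [LS] and balancing the parameters gives error and relative dimension increase $O(\delta^{2/17})$.

### What is new

The main contribution is the proof of Theorem 1 in Section 2, which writes down $U_n$, $V_n$ and $W_n$ directly. It uses no winding number, no form of Lin's theorem, no lifting theorem and no result of [LS].

The construction also gives two further results, which to my knowledge are new. Neither is needed for Theorem 1.

**Theorem 2.** *There is an absolute constant $C$ with the following property. If $u,v$ are unitaries on $\mathbb C^d$ and $\delta=\|[u,v]\|$, then there are $k\le(1+\delta^{1/3})d$, an isometry $W:\mathbb C^d\to\mathbb C^k$, and commuting unitaries $U,V$ on $\mathbb C^k$ with*
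$$\|UW-Wu\|+\|VW-Wv\|\le C\delta^{1/3}.$$

**Theorem 3.** *For every $r$, Theorem 1 holds for $r$-tuples of unitaries whose pairwise commutators tend to $0$. Thus $\mathbb Z^r$ is flexibly stable in the operator norm.*

The case $r=3$ answers a question posed in [LS].

### The idea and its sources

We cover the circle by short arcs whose overlaps contain few eigenvalues of $u$, and take the external direct sum of the corresponding spectral subspaces. On each summand we replace $u$ by a scalar, and $v$ by the unitary factor of its compression.

Glebsky [G] proved stability in the normalized Hilbert–Schmidt norm by cutting the spectrum where it is sparse and correcting block by block. He also treated tuples by induction on the generators. Sharp cuts can cause large errors in the operator norm, so we use the extra dimensions to let the blocks overlap. The isometry $\xi\mapsto(f_j(u)\xi)_j$ with $\sum f_j^2=1$ is a standard localization device; see, for example, Arveson [A]. For an early use of enlarging the space to make matrices commute, see Davidson [D].

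## 2. Proof of Theorem 1

**Lemma.** *Let $v$ be a unitary on $H$ and let $E\subseteq H$ be any subspace. There is a unitary $v_E$ on $E$ such that*
$$\|v_E\eta-v\eta\|\le2\operatorname{dist}(v\eta,E)\qquad\text{for all }\eta\in E .$$

*Proof.* Let $P$ be the orthogonal projection onto $E$, and let $T=Pv|_E$. Since $\dim E<\infty$, there is a polar decomposition $T=v_E|T|$ with $v_E$ unitary on $E$. As $0\le|T|\le1$, we have $(1-|T|)^2\le1-|T|^2$. Hence
$$\|v_E\eta-T\eta\|^2=\|(1-|T|)\eta\|^2\le\|\eta\|^2-\|T\eta\|^2=\|v\eta\|^2-\|Pv\eta\|^2=\operatorname{dist}(v\eta,E)^2 .$$
Also $\|T\eta-v\eta\|=\operatorname{dist}(v\eta,E)$, and the triangle inequality finishes the proof. $\square$

Let $u,v$ be any unitaries on a space $H$ of dimension $d$, and let $m\ge3$ be an integer.

**Step 1: the arcs.** Divide the unit circle into $m^2$ equal half-open arcs, starting at $1$, and colour them cyclically with $m$ colours. For some colour $c$, the arcs of that colour together contain at most $d/m$ eigenvalues of $u$, counted with multiplicity.

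Let $J_1,\dots,J_m$ be the open arcs that run from the beginning of one arc of colour $c$ to the end of the next arc of colour $c$. They cover the circle. No point lies in three of them, and only points of colour $c$ lie in two. Every point of $J_j$ is within $\pi(m+1)/m^2\le5/m$ of its midpoint $z_j$.

Choose continuous functions $f_j\ge0$ on the circle, with $f_j=0$ outside $J_j$ and $\sum_jf_j^2=1$. We fix this choice once for each pair $(m,c)$.

**Step 2: the commuting unitaries.** Let $E_j\subseteq H$ be the span of the eigenvectors of $u$ with eigenvalue in $J_j$. It contains the range of $f_j(u)$. Form the external direct sum $K=\bigoplus_jE_j$, and define
$$W\xi=\big(f_j(u)\xi\big)_j,\qquad U=\bigoplus_jz_j1_{E_j},\qquad V=\bigoplus_jv_{E_j}.$$
The map $W:H\to K$ is an isometry because $\sum f_j^2=1$. The unitaries $U$ and $V$ commute because $U$ is scalar on each summand. Only eigenvalues of colour $c$ are counted twice in $K$, so
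$$d\le\dim K\le(1+1/m)\,d.\tag{1}$$

**Step 3: the errors.** The $j$-th component of $(UW-Wu)\xi$ is $(z_j-u)f_j(u)\xi$, which has norm at most $\frac5m\|f_j(u)\xi\|$. Hence
$$\|UW-Wu\|\le5/m.\tag{2}$$

The $j$-th component of $(VW-Wv)\xi$ is
$$(v_{E_j}\eta-v\eta)+[v,f_j(u)]\xi,\qquad\text{where }\eta=f_j(u)\xi\in E_j .$$
Since $f_j(u)v\xi\in E_j$, we have $\operatorname{dist}(v\eta,E_j)\le\|[v,f_j(u)]\xi\|$. By the Lemma, the component has norm at most $3\|[v,f_j(u)]\xi\|$. Hence
$$\|(VW-Wv)\xi\|^2\le9\sum_{j=1}^m\|[v,f_j(u)]\xi\|^2\qquad\text{for all }\xi\in H.\tag{3}$$

**Step 4: the limit.** Now let $\|[u_n,v_n]\|\to0$. Then $\|[v_n,f(u_n)]\|\to0$ for every continuous $f$ on the circle. For trigonometric polynomials this follows from $\|[v,u^\ell]\|\le|\ell|\,\|[v,u]\|$, and the general case follows by uniform approximation.

For each $m$, Step 1 fixed only $m^2$ functions, namely $m$ for each colour. So there are $n_3<n_4<\cdots$ such that all these functions satisfy $\|[v_n,f(u_n)]\|\le m^{-2}$ when $n\ge n_m$. For $n_m\le n<n_{m+1}$, apply Steps 1–3 to $u_n,v_n$ with parameter $m$. (For $n<n_3$, use $m=3$.) For $n_m\le n<n_{m+1}$, the estimates (1)–(3) give
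$$1\le k_n/d_n\le1+1/m,\qquad\|U_nW_n-W_nu_n\|\le5/m,\qquad\|V_nW_n-W_nv_n\|\le3/m .$$
This proves Theorem 1. $\blacksquare$

**Example.** In Voiculescu's pair, $u$ is diagonal with the $d$-th roots of unity as entries, and $v$ is the cyclic shift. For $d\gg m^2$, each $E_j$ is spanned by an interval of basis vectors, and $v_{E_j}$ can be taken to be the cyclic shift of that interval. So one long cycle is replaced by $m$ short ones. The unitary $v_{E_j}$ differs from $v$ only on the last vector of the interval, where $f_j$ is nearly zero.

## 3. Proof of Theorem 2

We use the same construction with smooth $f_j$. Assume $\delta>0$, since otherwise there is nothing to prove. We write $\lesssim$ for inequality up to an absolute constant, and take derivatives with respect to arc length.

Let $N\ge1$. Say that a smooth function $g$ on the circle has *scale $1/N$* if $|g'|\lesssim N$, $|g''|\lesssim N^2$, and the support of $g'$ has length $\lesssim1/N$. For such $g$ we have $\|g'\|_{L^2}^2\lesssim N$ and $\|g''\|_{L^2}^2\lesssim N^3$. By Cauchy–Schwarz and Parseval,
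$$\|[v,g(u)]\|\le\delta\sum_{\ell\in\mathbb Z}|\ell\,\hat g(\ell)|\lesssim\delta\Big(\sum_{\ell\in\mathbb Z}\frac1{N^2+\ell^2}\Big)^{1/2}\Big(N^2\|g'\|_{L^2}^2+\|g''\|_{L^2}^2\Big)^{1/2}\lesssim N\delta.\tag{4}$$

Fix a smooth $\alpha:[0,1]\to[0,\pi/2]$ that equals $0$ near $0$ and $\pi/2$ near $1$. Parametrize each overlap $J_j\cap J_{j+1}$ (indices mod $m$) at constant speed by $t\in(0,1)$, moving from $J_j$ towards $J_{j+1}$. On this overlap put $f_j=\cos\alpha(t)$ and $f_{j+1}=\sin\alpha(t)$. On the part of $J_j$ outside its two overlaps, put $f_j=1$. These functions are admissible in Step 1 and have scale $1/m^2$.

Next, by rescaling a fixed bump function, choose $0\le h_j\le1$ of scale $1/m$ that equals $1$ on $J_j$ and vanishes outside the concentric arc of twice the length. These longer arcs have length less than $6\pi/m$, and their centres are $2\pi/m$ apart. Hence $\sum_jh_j^2\le3$.

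Since $f_j=f_jh_j$, we have
$$[v,f_j(u)]=[v,f_j(u)]\,h_j(u)+f_j(u)\,[v,h_j(u)].$$
By (4),
$$\sum_j\|[v,f_j(u)]\xi\|^2\lesssim(m^2\delta)^2\sum_j\|h_j(u)\xi\|^2+m\,(m\delta)^2\|\xi\|^2\lesssim(m^2\delta)^2\|\xi\|^2 .$$
So (3) gives $\|VW-Wv\|\lesssim m^2\delta$.

Take $m=\lceil\delta^{-1/3}\rceil+2$. Then $1/m\le\delta^{1/3}$, and $m^2\delta\lesssim\delta^{1/3}$ because $\delta\le2$. Together with (1) and (2), this proves Theorem 2. $\blacksquare$

## 4. Proof of Theorem 3

Steps 1–3 made no assumption on $[u,v]$, and (3) holds vector by vector. This allows us to repeat the construction once for each generator.

Let $u_1,\dots,u_r$ be unitaries on $\mathbb C^d$ with $\|[u_i,u_{i'}]\|\to0$ for all $i,i'$. We suppress the index $n$ throughout, and all limits are as $n\to\infty$. We prove the following statement by induction on $s=0,\dots,r$.

> There are spaces $K$ with $\dim K/d\to1$, isometries $W:\mathbb C^d\to K$, and unitaries $U_1,\dots,U_r$ on $K$ such that $\|U_iW-Wu_i\|\to0$ for all $i$, and each of $U_1,\dots,U_s$ commutes with all of $U_1,\dots,U_r$.

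For $s=0$, take $W=1$ and $U_i=u_i$. The case $s=r$ is the theorem. Assume the statement for $s-1$.

**Construction.** Apply Steps 1 and 2 to the unitary $U_s$ on $K$, with parameter $m$. This gives points $z_j$, functions $f_j$, subspaces $E_j\subseteq K$, and an isometry $X:K\to K'=\bigoplus_jE_j$. Put
$$U_s'=\bigoplus_jz_j1_{E_j},\qquad U_i'=\bigoplus_j(U_i)_{E_j}\quad(i\ne s),$$
with the polar decompositions in the Lemma chosen as follows.

Let $K_\lambda$ be the joint eigenspaces of $U_1,\dots,U_{s-1}$; if $s=1$, use the single space $K$. Every $U_i$ preserves every $K_\lambda$. Therefore $E_j=\bigoplus_\lambda(E_j\cap K_\lambda)$, and the compression of $U_i$ to $E_j$ is block diagonal for this decomposition. Take its polar decomposition block by block.

Then every $U_i'$ is block diagonal, and $U_1',\dots,U_s'$ are scalar on each block. So $U_1',\dots,U_s'$ commute with all the $U_i'$.

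**Estimates.** By (1) and (2),
$$\dim K'\le(1+1/m)\dim K,\qquad\|U_s'X-XU_s\|\le5/m .$$
For $i\neq s$, applying (3) to vectors in the range of $W$ gives
$$\|(U_i'X-XU_i)W\|^2\le9\sum_j\|[U_i,f_j(U_s)]W\|^2 .$$

For each fixed continuous $f$, we have $\|f(U_s)W-Wf(u_s)\|\to0$. This follows from the induction hypothesis for $f(z)=z^\ell$, $\ell\in\mathbb Z$, and then in general by uniform approximation. Since also $\|U_iW-Wu_i\|\to0$, we get
$$\|[U_i,f(U_s)]W\|=\|W[u_i,f(u_s)]\|+o(1)\to0 .$$

As in Step 4, we can therefore let $m\to\infty$ slowly enough that $\|(U_i'X-XU_i)W\|\to0$ for every $i$. Then $\dim K'/d\to1$, and
$$U_i'XW-XWu_i=(U_i'X-XU_i)W+X(U_iW-Wu_i)$$
tends to $0$ in norm. So $K'$, $XW$ and $U_1',\dots,U_r'$ satisfy the statement for $s$. $\blacksquare$

## References

The references are for context and credit. None of their results is used in the proofs.

[A] W. Arveson, *Notes on extensions of $C^*$-algebras*, Duke Math. J. 44 (1977), 329–355.

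[D] K. R. Davidson, *Almost commuting Hermitian matrices*, Math. Scand. 56 (1985), 222–240.

[DHK] A. Dor-On, L. Hall and I. Kachkovskiy, *On almost commuting unitary matrices*, arXiv:2510.03674.

[EL] R. Exel and T. Loring, *Almost commuting unitary matrices*, Proc. Amer. Math. Soc. 106 (1989), 913–915.

[ELP] S. Eilers, T. A. Loring and G. K. Pedersen, *Morphisms of extensions of $C^*$-algebras: pushing forward the Busby invariant*, Adv. Math. 147 (1999), 74–109.

[G] L. Glebsky, *Almost commuting matrices with respect to normalized Hilbert–Schmidt norm*, arXiv:1002.3082.

[GL] G. Gong and H. Lin, *Almost multiplicative morphisms and almost commuting matrices*, J. Operator Theory 40 (1998), 217–275.

[H] D. Herrera, *Applications of the projection characterization and symmetry bootstrap for operators that are nearby commuting operators*, arXiv:2609.15057.

[LS] A. Lubotzky and G. Salomon, *$\mathbb Z^2$ is flexibly stable in the operator norm*, arXiv:2607.17578.

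[V] D. Voiculescu, *Asymptotically commuting finite rank unitary operators without commuting approximants*, Acta Sci. Math. (Szeged) 45 (1983), 429–431.
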